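# The sharp range of exponents in the Lieb–Thirring inequalities for complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Frank, Laptev, Lieb and Seiringer proved two Lieb–Thirring inequalities for complex potentials and exponents $\gamma\ge1$. They conjectured that both hold whenever the self-adjoint inequality does. We settle this conjecture in every dimension $d\ge2$. The inequality for eigenvalues outside a cone holds if and only if $\gamma>1/2$. The inequality for real parts holds if and only if $\gamma\ge1$. In particular, the Cwikel–Lieb–Rozenblum bound fails for complex potentials, even if only negative real eigenvalues are counted. The cone inequality for $\gamma>1/2$ is also proved for $d=1$.

## 1. Results

Let $V$ be a complex potential on $\mathbb R^d$, and put $p=\gamma+d/2$. Sums run over the eigenvalues of $-\Delta+V$ outside $\mathbb R_+=[0,\infty)$, with algebraic multiplicity. Write $S_\theta=\{z\ne0:|\arg z|\ge\theta\}$, and let $L_c^\infty$ denote the bounded functions of compact support.

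For real $V$ the Lieb–Thirring inequality holds exactly for the *admissible* exponents: $\gamma\ge1/2$ if $d=1$, $\gamma>0$ if $d=2$, and $\gamma\ge0$ if $d\ge3$. The case $\gamma=0$ is the Cwikel–Lieb–Rozenblum (CLR) bound.

### Previous work

For complex $V$ and $\gamma\ge1$, Frank, Laptev, Lieb and Seiringer [FLLS] proved
$$\sum_{\operatorname{Re}\lambda<0}|\operatorname{Re}\lambda|^\gamma\le C\int(\operatorname{Re}V)_-^p,\tag{1}$$
$$\sum_{\lambda\in S_\theta}|\lambda|^\gamma\le C\theta^{-p}\int|V|^p\qquad(0<\theta\le\pi/2).\tag{2}$$
They conjectured both inequalities for all admissible $\gamma$.

Improving on Demuth, Hansmann and Katriel [DHK], Bögli [B2] deduced from (2) that
$$\sum\frac{\operatorname{dist}(\lambda,\mathbb R_+)^p}{|\lambda|^{d/2}}\,f\Big(\log\frac{|\lambda|}{\operatorname{dist}(\lambda,\mathbb R_+)}\Big)\le C\Big(f(0)+\int_0^\infty f\Big)\int|V|^p\tag{3}$$
for $\gamma\ge1$ and positive non-increasing $f$. Bögli and Petpradittha [BP] showed for $d\ge2$ that the factor $\theta^{-p}$ and the integrability of $f$ are optimal. Cuenin and Frank [CF, Question 1] asked whether (3) holds for $\gamma<1$ when $f(t)=e^{-\varepsilon t}$.

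For $\gamma<1$ there are bounds on single eigenvalues [AAD, FLLS, F1]. There are also bounds on sums by a higher power of $\int|V|^p$ [FS, F2, GS], which do not recover the self-adjoint inequality. Bruneau and Ouhabaz [BO] showed by a matrix example that the method of [FLLS] fails for $\gamma<1$. An early version of [BP2] derived a complex CLR bound, and (2) for $\gamma<1$, from an abstract counting estimate. That preprint has since been revised under the subtitle "a counterexample". Theorem 2 below shows that no such CLR bound holds.

### New results

**Theorem 1.** *Let $d\ge1$ and $\gamma>1/2$. Then (2) and (3) hold for all $V\in L^p(\mathbb R^d)$, with $C=C(\gamma,d)$.*

**Theorem 2.** *Let $d\ge2$ and let $\gamma$ be admissible.*

*(a) If $\gamma\le1/2$, then for every $L$ there is $V\in L_c^\infty$ with $\sum_{\lambda\in(-\infty,0)}|\lambda|^\gamma>L\int|V|^p$.*

*(b) If $\gamma<1$, then for every $L$ there is $V\in L_c^\infty$ with $\sum_{\lambda\in(-\infty,0)}|\lambda|^\gamma>L\int(\operatorname{Re}V)_-^p$.*

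Thus, for $d\ge2$, **(1) holds if and only if $\gamma\ge1$, and (2) and (3) hold if and only if $\gamma>1/2$.** For $d=1$ we do not decide (2) and (3) at $\gamma=1/2$, nor (1) for $\gamma<1$.

Theorem 2 comes from the following principle. It says that eigenvalues can be moved onto the negative axis at no extra cost in the potential.

**Theorem 3.** *Let $d\ge2$ and $0\le\gamma<1$. Let $\Phi(v)=|v|^p$ or $\Phi(v)=(\operatorname{Re}v)_-^p$. Suppose that*
$$\sum_{\lambda\in(-\infty,0)}|\lambda|^\gamma\le L\int\Phi(V)\quad\text{for all }V\in L_c^\infty .\tag{4}$$
*Then, with the same constant and the principal branch of the power,*
$$\sum_\lambda\big(\operatorname{Re}(-\lambda)^\gamma\big)_+\le L\int\Phi(V)\quad\text{for all }V\in L_c^\infty .\tag{5}$$

*Proof of Theorem 2 from Theorem 3.* We show that (5) fails for $V_h=ih\mathbf 1_{B_1}$ with $h$ large. Here $B_r$ is the ball of radius $r$ about $0$.

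(a) Corollary 2.7 of [BP], with $\xi=p-1>0$, gives
$$\Big(\int|V_h|^p\Big)^{-1}\sum|\lambda|^{\gamma-1}\operatorname{dist}(\lambda,\mathbb R_+)\to\infty\qquad(h\to\infty).$$
For $\gamma\le1/2$ we have
$$\operatorname{Re}(-\lambda)^\gamma\ge|\lambda|^\gamma\sin(|\arg\lambda|/2)\ge\tfrac12|\lambda|^{\gamma-1}\operatorname{dist}(\lambda,\mathbb R_+).$$
So (5) fails for every $L$.

(b) Put $\lambda=ih+m^2$, $\kappa=\sqrt{-\lambda}$ and $\nu=d/2-1$. The matching condition for a radial eigenfunction is
$$J_\nu(m)=mJ_{\nu+1}(m)\frac{K_\nu(\kappa)}{\kappa K_{\nu+1}(\kappa)}.$$
The right side is $O(h^{-1/2})$ near the first positive zero of $J_\nu$. By Rouché's theorem there is an eigenvalue $\lambda=ih+O(1)$. Since $\gamma<1$, the left side of (5) is positive. The right side is zero. ∎

## 2. Proof of Theorem 1

We combine perturbation determinants, as in [BGK, DHK], with Lieb and Thirring's device of cutting the potential at a level that depends on the energy.

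Fix $q$ with $(d+1)/2<q<p$. Put $\alpha=\theta/4$ and $\beta=\pi/(2\pi-2\alpha)$. It suffices to treat small $\theta$, so we may assume that $q-d/2-\beta$ exceeds a fixed positive number. For $s>0$ let $D=\{z:|\arg(z+s)|>\alpha\}$. On $\overline D$,
$$\operatorname{dist}(z,\mathbb R_+)\ge\sin(\alpha/2)\,(s+|z+s|).$$

Split $V=V_1+V_2$, where $V_2=V\mathbf 1_{\{|V|>\frac s2\sin(\alpha/2)\}}$. For $z\in\overline D$ a Neumann series gives
$$(-\Delta+V_1-z)^{-1}=|-\Delta-z|^{-1/2}\,Z\,|-\Delta-z|^{-1/2},\qquad\|Z\|\le2 .$$
Let $K(z)=\operatorname{sgn}(V_2)|V_2|^{1/2}(-\Delta+V_1-z)^{-1}|V_2|^{1/2}$. The Kato–Seiler–Simon inequality [S, Theorem 4.1] bounds its Schatten norm:
$$\|K(z)\|_q^q\le C\int|V_2|^q\int\frac{d\xi}{||\xi|^2-z|^q}\le C|z|^{d/2-1}\operatorname{dist}(z,\mathbb R_+)^{1-q}\int|V_2|^q .$$

The function $F=\det_{\lceil q\rceil}(1+K)$ is holomorphic near $\overline D$. Its zeros are the eigenvalues of $-\Delta+V$, with algebraic multiplicity [GLMZ]. It satisfies $\log|F|\le C\|K\|_q^q$ [DS, XI.9.22], and the same bound holds for $|\log F|$ when $\|K\|_q$ is small.

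The map $w=(-z-s)^\beta$ takes $D$ onto the right half-plane. In this variable $F$ is bounded. Moreover $\log F=o(1/|w|)$ at infinity, because $q-d/2>\beta$. For $x>0$ the Poisson–Jensen inequality reads
$$\log|F(x)|+\sum_j\log\Big|\frac{x+\bar w_j}{x-w_j}\Big|\le\frac1\pi\int\frac{x\log^+|F(iy)|}{x^2+y^2}\,dy,$$
where the $w_j$ are the zeros. Multiply by $x$ and let $x\to\infty$. This gives
$$\sum_j\operatorname{Re}w_j\le C\alpha^{1-q}\int|V_2|^q\int_0^\infty|re^{i\alpha}-s|^{d/2-1}(s+r)^{1-q}r^{\beta-1}dr\le C\alpha^{1-q}s^{\beta+d/2-q}\int|V_2|^q .$$
For $d=1$ we used $|re^{i\alpha}-s|\ge|r-s|$.

If $\lambda\in S_\theta$ and $|\lambda|\ge2s$, then $|\lambda+s|\ge s$ and $|\arg(\lambda+s)|\ge2\alpha$. Hence $\operatorname{Re}w\ge s^\beta\sin(\beta\alpha)$. Therefore
$$\#\{\lambda\in S_\theta:|\lambda|\ge2s\}\le C\alpha^{-q}s^{d/2-q}\int_{\{|V|>c\alpha s\}}|V|^q .$$
Integrating against $s^{\gamma-1}ds$ gives (2), since $p>q$.

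Finally, by (2), the eigenvalues with $e^{-j-1}<\operatorname{dist}(\lambda,\mathbb R_+)/|\lambda|\le e^{-j}$ contribute at most $Cf(j)\int|V|^p$ to (3). Summing over $j\ge0$ proves (3). ∎

## 3. Plan and notation for Theorem 3

We place many dilated copies of a given potential far apart, as in sparse constructions such as [B1]. They interact through one special potential at the origin, the *amplifier*. We obtain a scalar function $E$ whose zeros are eigenvalues of the whole system and whose poles lie near the eigenvalues of the copies.

The copies come in pairs whose residues nearly cancel. Small adjustments then give $E$ any sufficiently small principal parts. We choose these so that $E$ has many negative zeros. The model for this last step is Wolff's series $\sum c_j/(z-z_j)$ that vanishes on a disc [W].

From now on $d\ge2$. We use the **bilinear** form $\langle f,g\rangle=\int fg$, and write $(f\otimes g)h=f\langle g,h\rangle$. All our Schrödinger operators are symmetric for this form. Put
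$$\kappa=\sqrt{-z}\ \ (\operatorname{Re}\kappa>0),\qquad\varpi(x)=|x|^{-(d-1)/2}e^{-|x|\operatorname{Re}\kappa}.$$
The free resolvent $R_0$ has kernel $G_z(x-y)$. As $|x|\to\infty$,
$$G_z(x)=c_d\,\kappa^{(d-3)/2}|x|^{-(d-1)/2}e^{-\kappa|x|}\big(1+O(1/|x|)\big),$$
locally uniformly in $z\notin\mathbb R_+$. We also use $H_\rho=-\Delta+\mathbf 1_{B_\rho}$ and $H_\infty=-\Delta+1$, with resolvents $R_\rho$ and $R_\infty$.

## 4. Cells

Fix $\theta>0$. Call $U\in L_c^\infty$ a *cell* if it has the following two properties.

- The operator $-\Delta+U$ has finitely many eigenvalues $\lambda_a$ in $S_\theta$, called its *levels*. They are algebraically simple and lie in the interior of $S_\theta$.
- With eigenfunctions normalised by $\langle\phi_a,\phi_a\rangle=1$, and with $f_a=U\phi_a$ and $\kappa_a=\sqrt{-\lambda_a}$, the numbers $A_a^\pm=\int f_ae^{\pm\kappa_ax_1}dx$ are nonzero.

The dilate $\sigma U(\sqrt\sigma\,x)$ of a cell is a cell with levels $\sigma\lambda_a$. This dilation multiplies $\int\Phi(U)$ by $\sigma^\gamma$. The conjugate $\bar U$ is also a cell.

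**Lemma 4.** *Every bounded potential supported in a ball $B$ becomes a cell, with $\theta$ as small as desired, after an arbitrarily small perturbation in $L^\infty(B)$ and a rotation.*

*Proof.* If $d\ge3$, then $\mathbf 1_BR_0\mathbf 1_B$ converges in norm to a compact operator $K_0$ as $z\to0$. If $d=2$, the same holds after adding $(2\pi)^{-1}(\log\kappa)\,1\otimes1$.

We may assume $\int U\ne0$. After multiplying $U$ by a generic number near $1$, the operator $1+K_0U$ is invertible and $\langle U,(1+K_0U)^{-1}1\rangle\ne0$. These open conditions exclude eigenvalues near $0$. Since $\operatorname{dist}(\lambda,\mathbb R_+)\le\|U\|_\infty$, each $S_\theta$ now contains finitely many eigenvalues. Choose $\theta$ with none on $\partial S_\theta$.

Among nearby potentials, maximise the number of distinct eigenvalues in $S_\theta$. Subject to this, minimise the sum of their geometric multiplicities. Along $U+sq$ with $s$ small, no eigenvalue then splits or changes its geometric multiplicity. So each eigenfunction $\phi$ extends holomorphically in $s$, and differentiation gives $\langle\phi,q\phi\rangle=\lambda'(0)\langle\phi,\phi\rangle$.

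A non-simple eigenvalue has an eigenfunction with $\langle\phi,\phi\rangle=0$. Since $q\in L^\infty(B)$ is arbitrary, this forces $\phi=0$ on $B$. Then $\phi=-R_0U\phi=0$, a contradiction.

Finally, $\omega\mapsto\int f_ae^{\kappa_a\omega\cdot x}dx$ is real-analytic on the sphere. If it vanished identically, expansion in spherical harmonics would give $\phi_a=0$ outside $B$, contrary to unique continuation. So a generic rotation makes all $A_a^\pm$ nonzero. ∎

**Lemma 5.** *For each $\zeta$ in the interior of $S_\theta$ there is a cell $U_\zeta$ whose only level is $\zeta$, with $\int|U_\zeta|^p\le C_\theta|\zeta|^\gamma$. These cells are dilates of a family with fixed support that depends continuously on $\arg(-\zeta)$ in $L^\infty$.*

*Proof.* Let $K_\rho(z)=\mathbf 1_{B_1}R_\rho(z)\mathbf 1_{B_1}$ for $z\in S_{\theta/2}$. The spectral theorem and $H_\rho\ge\mathbf 1_{B_\rho}$ give $\|\mathbf 1_{B_\rho}R_\rho\mathbf 1_{B_\rho}\|\le C_\theta$. Let $\chi$ be a smooth cutoff at scale $\rho$, supported in $B_\rho$ and equal to $1$ on $B_1$. Then
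$$R_\rho\mathbf 1_{B_1}=\chi R_\infty\mathbf 1_{B_1}-R_\rho[-\Delta,\chi]R_\infty\mathbf 1_{B_1}.$$
Hence $K_\rho=K_\infty+O(1/\rho)$ uniformly on $S_{\theta/2}$.

The top eigenvalue of $K_\infty(0)$ is simple. It continues to a holomorphic function $\mu(z)$ with $\mu'(0)>0$, which is injective near a small disc $|z|\le r_0$. For $z\in S_{\theta/2}$, the number $\mu(0)$ is not an eigenvalue of $K_\infty(z)$, because $H_\infty-\mu(0)^{-1}\mathbf 1_{B_1}\ge0$. Also $K_\infty(z)\to0$ at infinity.

Let $\mu_\rho(z)$ be the eigenvalue of $K_\rho(z)$ near $\mu(z)$. Take $r\ll r_0$, and then $\rho$ large. For $|\zeta|=r$ put
$$U_\zeta=\mathbf 1_{B_\rho}-\mu_\rho(\zeta)^{-1}\mathbf 1_{B_1}.$$
By the Birman–Schwinger principle, its eigenvalues in $S_\theta$ are the solutions of $\mu_\rho(z)=\mu_\rho(\zeta)$ with $|z|\le r_0$. Since $\mu_\rho\to\mu$ uniformly, the only solution is $\zeta$, and it is simple. The eigenfunction is therefore radial, so $A^\pm\ne0$ by the end of the previous proof. Dilation gives all other values of $|\zeta|$. ∎

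**Lemma 6.** *Each cell $U$ lies in a holomorphic family $U[\tau,b]$, defined for $|\tau_a|,|b_a|<\delta_0$ and supported in a fixed ball, with $U[0,0]=U$. The cell $U[\tau,b]$ has levels $\lambda_a+\tau_a$ and amplitudes $A_a^+$ and $e^{b_a}A_a^-$.*

*Proof.* By first-order perturbation theory, the gradients of $\lambda_a$ and $A_a^\pm$ with respect to $U$ are
$$\phi_a^2\qquad\text{and}\qquad\phi_a\,(e^{\pm\kappa_ax_1}+r_a^\pm).$$
Here $r_a^\pm$ is a combination of $\phi_a$ and the reduced resolvent applied to $Ue^{\pm\kappa_ax_1}$, so it tends to $0$ at infinity. By the inverse function theorem it suffices to show that these gradients are linearly independent.

Evaluate a linear relation at $x=(\pm r,\sqrt r\,y)$ with $y\in\mathbb R^{d-1}$. Multiply by $r^{(d-1)/2}$ and let $r\to\infty$. Since $\phi_a=-R_0f_a$, the gradient of $A_a^\pm$ tends to a nonzero multiple of $e^{-\kappa_a|y|^2/2}$. The remaining gradients tend to $0$. The $\kappa_a$ are distinct, so the relation involves only the $\phi_a^2$. These are independent, because $r^{d-1}\phi_a(re_1)^2\sim c_ae^{-2\kappa_ar}$ with $c_a\ne0$. ∎

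The scattering operator of a cell is $T(z)=U-U(-\Delta+U-z)^{-1}U$. On compact subsets of $S_\theta$ it satisfies
$$T=U(1-R_0T),\qquad T(z)=\sum_a\frac{f_a\otimes f_a}{z-\lambda_a}+O(1).\tag{6}$$
The constants in Lemma 6 and in (6) are uniform over compact families of cells and compact ranges of dilations.

## 5. The amplifier

**Lemma 7.** *Let $\mathcal K\subset\mathbb C\setminus\mathbb R_+$ be compact, let $\mathcal P$ be a bounded set of polynomials of degree less than $m$, and let $\varepsilon>0$. There are a number $c\ne0$ and bounded functions $g$ and $W_{\mathsf p}$ supported in $B_1$, with $W_{\mathsf p}$ affine in $\mathsf p\in\mathcal P$, for which the following holds.*

*For $z\in\mathcal K$ the resolvent $R=(-\Delta+W_{\mathsf p}+g\otimes g-z)^{-1}$ exists. Put $\psi=c^{-1}Rg$ and $e=c^{-2}(1-\langle g,Rg\rangle)$. Then for $|x|,|y|\ge3$,*
$$|e(z)-\mathsf p(z)|\le\varepsilon,\qquad|\psi(x)-(\partial_1+i\partial_2)G_z(x)|\le\varepsilon\,\varpi(x),\tag{7}$$
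$$|R(x,y)-G_z(x-y)|\le C\varpi(x)\varpi(y).\tag{8}$$
*The constant $C$ depends only on $\mathcal K$ and $d$.*

*Proof.* Put $M=8m+2d+10$, and use polar coordinates $r\omega$.

**Step 1: a radial potential with a long Jordan chain.** Let $v\in L_c^\infty$ be radial, and consider $-\Delta+1+v-w$ in angular momentum $l$. Outside the support of $v$, the regular solution equals $\mathcal W_l(w)\,\mathsf i_l+\widetilde{\mathcal W}_l(w)\,\mathsf k_l$, where
$$\mathsf k_l=r^{1-d/2}K_{l-1+d/2}(\sqrt{1-w}\,r)$$
and $\mathsf i_l$ is defined likewise with $I$ in place of $K$. We claim that some $v$ has $\mathcal W_1(w)=O(w^M)$ and $\mathcal W_l(0)\ne0$ for all $l\ne1$.

Choose $c_0$ so that $-\partial^2+1-c_0\mathbf 1_{[0,1]}$ on the line has ground state energy $0$. Take
$$v=-\sum_{j=1}^M(c_0+c_j)\mathbf 1_{[jN,jN+1]}(r).$$
As $N\to\infty$, crossing the $j$th shell multiplies the growing solution by the one-dimensional Jost function $a(w,c_j)$, up to $o(1)$. The decaying component is negligible at the next shell. So $\mathcal W_1\to\prod_ja(w,c_j)$ uniformly for small $w$ and $c_j$.

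Regard the first $M$ Taylor coefficients of this product in $w$ as a holomorphic map of $(c_1,\dots,c_M)$. It has an isolated zero at the origin. Such a zero has positive degree, so it persists for large $N$ (compare [Fr]). This gives $\mathcal W_1=O(w^M)$.

Only finitely many other $l$ have $\mathcal W_l(0)=0$. Perturb $v$ radially on an annulus outside its support. The gradients of these $\mathcal W_l(0)$ and of the first $M$ coefficients of $\mathcal W_1$ are, up to an invertible linear map,
$$\mathsf k_l^2\big|_{w=0}\qquad\text{and}\qquad\partial_w^j\mathsf k_1^2\big|_{w=0}\quad(0\le j<M).$$
These analytic functions of $r$ are independent. Indeed, the asymptotics $r^{j+1-d}e^{-2r}$ at infinity eliminate the terms with $j\ge1$, and the rest have different singularities at $0$. So we can make these $\mathcal W_l(0)$ nonzero while keeping $\mathcal W_1=O(w^M)$. A small perturbation creates no kernel in the other angular momenta. This proves the claim.

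**Step 2: removing the kernel.** The kernel of $-\Delta+1+v$ is now spanned by $d$ functions $f(r)\omega_j$. Choose $g_j=g_0(r)\omega_j\in L_c^\infty$ with $\langle g_1,f\omega_1\rangle\ne0$, and put $Z=v+\sum_jg_j\otimes g_j$.

Pairing with the $f\omega_j$ shows that $H_\infty+Z$ has trivial kernel, so it is invertible. By rotation invariance, $(H_\infty+Z-w)^{-1}g_j=F_\infty(r;w)\,\omega_j$ for small $w$. Let $v$ and $g_0$ vanish for $r\ge r_0$. There $F_\infty=c_\infty(w)\mathsf k_1$.

Put $\epsilon_\infty=1-\langle g_1,F_\infty\omega_1\rangle$. Then $(H_\infty+v-w)F_\infty\omega_1=\epsilon_\infty g_1$. Green's formula with the regular solution gives $\epsilon_\infty=O(\mathcal W_1)=O(w^M)$. In particular $F_\infty(\cdot\,;0)$ is a nonzero multiple of $f$, and $c_\infty(0)\ne0$.

By the independence proved in Step 1, there are bounded functions $a_j(r)$ supported in $[r_0,r_0+1]$ such that
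$$\int a_jF_\infty^2\,r^{d-1}dr=w^j+O(w^m),\qquad0\le j<m .$$

**Step 3: a finite barrier.** Let $\Lambda\to\infty$, and set
$$w=z/\Lambda^2,\qquad t=e^{-\rho}=\Lambda^{-M},\qquad B=B_{r_0+1},\qquad\chi=\mathbf 1_{\{r>\rho\}}.$$
We have $\|R_\rho(w)\|\le\Lambda^2/\operatorname{dist}(z,\mathbb R_+)$ and $\|\chi R_\infty(w)\mathbf 1_B\|=O(t)$. The identity $R_\rho=R_\infty+R_\rho\chi R_\infty$ gives
$$\|\chi R_\rho\mathbf 1_B\|=O(\Lambda^2t),\qquad\|\mathbf 1_B(R_\rho-R_\infty)\mathbf 1_B\|=O(\Lambda^2t^2).$$
For any small potential $Y$ on $B$, the operator $1+\mathbf 1_BR_\rho(Z+Y)$ thus has a uniformly bounded inverse on $L^2(B)$. Hence $\widetilde R_Y=(H_\rho+Z+Y-w)^{-1}$ exists, and
$$\|\mathbf 1_B\widetilde R_Y\mathbf 1_B\|=O(1),\qquad\|\chi\widetilde R_Y\mathbf 1_B\|=O(\Lambda^2t),\qquad\|\chi(\widetilde R_Y-R_\rho)\chi\|=O(\Lambda^4t^2).\tag{9}$$
Moreover $\widetilde R_0g_j=F(r)\omega_j$, with $F=F_\infty+O(\Lambda^2t^2)$ in $L^2(B)$. Since $w^M=O(t^2)$,
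$$\epsilon_0:=1-\langle g_1,F\omega_1\rangle=O(\Lambda^2t^2).$$

We next find the size of $F$ outside the barrier. The Wronskian $r^{d-1}(F\mathsf i_1'-F'\mathsf i_1)$ is constant on $(r_0,\rho)$ and tends to $c_\infty(0)$. For $r>\rho$, the function $F\omega_j$ is a multiple of $\partial_jG_w$. Since $\rho/\Lambda\to0$, we have $F'(\rho)/F(\rho)=O(1/\rho)$, whereas $\mathsf i_1'(\rho)/\mathsf i_1(\rho)\to1$. So $F(\rho)\sim\mathrm{const}\cdot\rho^{-(d-1)/2}t$, with a nonzero constant.

Also $\partial_jG_z(x)\sim\mathrm{const}\cdot|x|^{1-d}\omega_j$ as $x\to0$. Hence, uniformly on $\mathcal K$,
$$\Lambda^{d/2-1}F(\Lambda|x|)\,\omega_j=c\,(1+o(1))\,\partial_jG_z(x)\qquad(|x|>\rho/\Lambda).\tag{10}$$
Here $c=\mathrm{const}\cdot\rho^{(d-1)/2}\Lambda^{-d/2}t\neq0$ does not depend on $z$, and the $o(1)$ does not depend on $x$.

**Step 4: selecting the direction $\xi=e_1+ie_2$.** Note that $\xi^T\xi=0$. Let
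$$\mathsf B=(e_2-ie_1)\otimes(e_2-ie_1)+\sum_{j\ge3}e_j\otimes e_j .$$
Then $\mathsf B\xi=0$, and the block of $\mathsf B$ with indices $2,\dots,d$ is the identity. Choose bounded functions $\sigma,\sigma'$ on the sphere with $\int\sigma\,\omega_i\omega_j=\mathsf B_{ij}$ and $\int\sigma'\,(\xi\cdot\omega)^2=1$. For $\mathsf p=\sum\mathsf p_jz^j$ put
$$Y=t^{3/2}a_0(r)\sigma(\omega)+c^2\sum_{j<m}\mathsf p_j\Lambda^{2j}a_j(r)\sigma'(\omega).$$

The matrix $\mathcal E_{ij}=\delta_{ij}-\langle g_i,\widetilde R_Yg_j\rangle$ equals $\epsilon_0\delta_{ij}+\int YF^2\omega_i\omega_j+O(t^3)$. Let $\mathcal E'$ be its block with indices $2,\dots,d$. Then
$$\mathcal E'=t^{3/2}(1+o(1)),\qquad\mathcal E\xi=O(\Lambda^{2m}t^2),\qquad\xi^T\mathcal E\xi=c^2(\mathsf p(z)+o(1)).$$
Removing the terms $g_j\otimes g_j$ with $j\ge2$ gives
$$\widehat R:=(H_\rho+v+Y+g_1\otimes g_1-w)^{-1}=\widetilde R_Y+\sum_{i,j\ge2}(\mathcal E'^{-1})_{ij}\,\widetilde R_Yg_i\otimes\widetilde R_Yg_j .$$
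Let $n$ consist of the last $d-1$ components of $\mathcal E\xi$. The Schur complement formula gives
$$1-\langle g_1,\widehat Rg_1\rangle=\xi^T\mathcal E\xi-n^T\mathcal E'^{-1}n,\qquad\widehat Rg_1=\sum_j\xi'_j\,\widetilde R_Yg_j,\qquad\xi'=\xi-(0,\mathcal E'^{-1}n).$$
By (9) and the choice of $M$,
$$n^T\mathcal E'^{-1}n=O(\Lambda^{4m}t^{5/2})=o(c^2),$$
$$\big\|\chi\big(\widehat Rg_1-F\,\xi\cdot\omega\big)\big\|=O(\Lambda^{2m+2}t^{3/2})=o(c),\qquad\|\chi(\widehat R-R_\rho)\chi\|=o(1).$$

**Step 5: rescaling.** Set $W_{\mathsf p}(x)=\Lambda^2(\mathbf 1_{B_\rho}+v+Y)(\Lambda x)$ and $g(x)=\Lambda^{1+d/2}g_1(\Lambda x)$. By Step 4 and (10):

- $e\to\mathsf p$ uniformly;
- $\psi\to(\partial_1+i\partial_2)G_z$ in $L^2(|x|>1)$, uniformly;
- the compression of $R$ to $\{|x|>1\}$ has norm at most $1+1/\operatorname{dist}(z,\mathbb R_+)$.

To obtain pointwise bounds, let $\chi_1$ be smooth, equal to $0$ near $\overline{B_1}$ and to $1$ near $\{|x|\ge2\}$. If $h\in L^2$ solves $(-\Delta-z)h=f$ in $\{|x|>1\}$, then
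$$\chi_1h=R_0\chi_1f+R_0[-\Delta,\chi_1]h .$$
For $|x|\ge3$ the last term is $\langle k_x,h\rangle$, where $k_x$ is supported in $\{1<|y|<2\}$ and $\|k_x\|\le C\varpi(x)$.

Taking $h=\psi-(\partial_1+i\partial_2)G_z$ gives (7) for large $\Lambda$. Taking $h=Rf$ gives $R(x,y)=G_z(x-y)+(Rk_x)(y)$. Taking $h=Rk_x$ then gives (8). ∎

## 6. Proof of Theorem 3

Assume (4). By Lemma 4 and the continuity of isolated eigenvalues, it suffices to prove
$$\sum_a\big(\operatorname{Re}(-\lambda_a)^\gamma\big)_+\le L\int\Phi(U)\tag{11}$$
for every cell $U$ with levels $\lambda_a$.

### 6.1 The distributions of poles and zeros

Let $\chi$ be a smooth function on $\mathbb R$ with $0\le\chi\le1$. Let it equal $1$ on $[-N,N]$ and $0$ outside $[-N-1,N+1]$, with derivatives bounded independently of $N$. Put
$$I=\int\chi,\qquad d\mathsf m(\sigma)=\chi(\log\sigma)\,\sigma^{-\gamma-1}d\sigma,\qquad\beta_a=|\arg(-\lambda_a)| .$$
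Let $\mu^a$ be the sum of the images of $\mathsf m$ under $\sigma\mapsto\sigma\lambda_a$ and $\sigma\mapsto\sigma\bar\lambda_a$.

If $\cos\gamma\beta_a\le0$, put $u^a=0$ and $\nu^a=\mu^a$. Otherwise let $\nu^a$ be the image of $2\cos(\gamma\beta_a)\,\mathsf m$ under $\sigma\mapsto-\sigma|\lambda_a|$, and put
$$u^a\big(-|\lambda_a|e^{s+i\beta}\big)=\chi(s)e^{-\gamma s}\Theta(\beta),\qquad\Theta(\beta)=\gamma^{-1}\sin\big(\gamma(\beta_a-|\beta|)_+\big),\quad|\beta|\le\pi .$$
For $\gamma=0$ take the limit. We have $\Theta\ge0$ and
$$\Theta''+\gamma^2\Theta=\delta_{\beta_a}+\delta_{-\beta_a}-2\cos(\gamma\beta_a)\delta_0 .$$
Hence $\Delta u^a=\mu^a-\nu^a+(\chi''-2\gamma\chi')e^{-\gamma s}\Theta\,ds\,d\beta$.

Let $\mu^*$ and $\nu^*$ be the positive and negative parts of the sum of these last terms. Then $u=\sum u^a$ is nonnegative and compactly supported, and
$$\Delta u=\mu-\nu,\qquad\mu=\sum\mu^a+\mu^*,\qquad\nu=\sum\nu^a+\nu^* .$$
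Let $\nu^0$ be the sum of the $\nu^a$ with $\cos\gamma\beta_a>0$. It is supported on the negative axis, and
$$\int|z|^\gamma d\nu^0=2I\sum_a\big(\operatorname{Re}(-\lambda_a)^\gamma\big)_+,\qquad\int|z|^\gamma d\mu^*\le C_U,\tag{12}$$
with $C_U$ independent of $N$.

Choose an annular sector $\Omega=\{|\arg z|>\theta,\ \varrho^{-1}<|z|<\varrho\}$ containing the supports of $u$, $\mu$ and $\nu$. Choose annular sectors $\Omega\Supset\Omega_1\Supset\Omega_2\Supset\cdots$ that all contain a fixed neighbourhood of these supports, with $\operatorname{dist}(\Omega_{k+1},\partial\Omega_k)\ge3ck^{-2}$.

The construction has stages $k=1,\dots,S$. For the last stage put $(u_S,\mu_S,\nu_S)=(u,\mu,\nu)$. For $k<S$ choose a smooth $u_k\ge0$ such that

- $u_k=k^{-4}$ within distance $ck^{-2}$ of $\Omega_{k+1}$;
- $u_k=0$ within distance $ck^{-2}$ of $\mathbb C\setminus\Omega_k$;
- $|\Delta u_k|\le C$.

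Let $\mu_k$ and $\nu_k$ be the positive and negative parts of $\Delta u_k$. In every stage, $\mu_k$ and $\nu_k$ have equal mass and give mass at most $Cr$ to discs of radius $r$. Moreover,
$$\int\log|z-\zeta|\,d(\mu_k-\nu_k)(\zeta)=2\pi u_k(z).\tag{13}$$

**Order of choices.** From here on, constants $C,c$ may depend on $U,\theta,N$ and the domains, but not on $k,S$ or the following parameters. We fix a small $\delta>0$ and then a large integer $J_1$, and put
$$J_{k+1}=\lceil J_k^{11/10}\rceil,\qquad r_k=J_k^{7/4},\qquad\ell_k=\log^2J_k,\qquad\varepsilon=\tfrac12e^{-J_1^{9/5}} .$$
Note that $k\le\log J_k$. We drop the index $k$ when the stage is clear.

Let $\mathcal C$ denote the Cauchy integral over $\partial\Omega$. Apply Runge's theorem to the Cauchy kernel. This gives $m$ and a bounded linear map $\mathcal R$ from $C(\partial\Omega)$ to the polynomials of degree less than $m$, such that
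$$|\mathcal CX-\mathcal RX|\le\varepsilon\|X\|_\infty\quad\text{on }\overline{\Omega_1}.\tag{14}$$
Let $\mathcal P$ be a closed ball of such polynomials, centred at $0$, that contains the image of the unit ball under $\mathcal R$. Fix the amplifier of Lemma 7 for $\overline\Omega$, $\mathcal P$ and $\varepsilon$. It does not depend on $S$, which tends to infinity last.

### 6.2 Sampling

A *$J$-sample* of one of our measures $\mu'$ is obtained as follows. Partition its support into $O(J^{2/3})$ sets $A$ of diameter $O(J^{-1/3})$. For each $A$, choose $\lfloor J\mu'(A)\rfloor$ points within distance $O(J^{-1/3})$ of $A$. For $z\in\overline\Omega$, any such sample satisfies
$$\sum_\zeta\log\max(|z-\zeta|,J^{-11})=J\int\log|z-\zeta|\,d\mu'(\zeta)+O(J^{2/3}\log J).\tag{15}$$
Indeed, rounding costs $O(J^{2/3}\log J)$. So do the sets within distance $CJ^{-1/3}$ of $z$, whose total mass is $O(J^{-1/3})$. The other sets cost at most
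$$CJ^{2/3}\int_{|z-\zeta|>J^{-1/3}}|z-\zeta|^{-1}d\mu'=O(J^{2/3}\log J).$$

For each stage we make a list of $O(J_k)$ cells, taking the sample points in the supports.

- For $k<S$, take the cells $U_\zeta$ of Lemma 5, with $\zeta$ in a $J_k$-sample of $\mu_k$.
- For $k=S$, do the same for $\mu^*$. Add the dilates of $U$ and $\bar U$ by each $\sigma$ in a $J_S$-sample of $\mathsf m$.

The levels of the stage-$k$ list satisfy (15) with $\mu'=\mu_k$. Lemma 6 and (6) hold uniformly for all listed cells.

Move each level by at most $1/J$ to a *base value*, so that the base values of a stage are $J^{-3}$-separated. For a base value $z_0$ and $1\le n\le J$, put $z_n=z_0+nJ^{-10}$. The closed discs with centres $z_n$ and radius $J^{-10}/3$ will be called *the discs*. They are pairwise disjoint, also across stages.

Next take a $J_k$-sample of $\nu_k$, with points in the support. For $k=S$, sample $\nu^0$ and $\nu-\nu^0$ separately. Delete $O(J^{2/3})$ points, so that there are no more points than base values. Replace each remaining point by $2J$ horizontal translates within distance $1/J$, all distinct and outside the discs. Let $P_k$ be the monic polynomial with these zeros.

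### 6.3 The potential

To each cell in the stage-$k$ list assign an angle $\vartheta\in[\frac1{2k+1},\frac1{2k}]$, with mutual separation at least $ck^{-2}/J$. The cell generates two *chains*. They lie in the directions $\omega$ of the $(x_1,x_2)$-plane with polar angles $\vartheta$ and $\vartheta+\pi/2$. A chain has *sites* $x_s=(r_k+n\ell_k)\omega$ of *depth* $n=1,\dots,J$.

The parameters of the construction are $\mathsf p\in\mathcal P$ and, for each disc, two complex numbers $\eta,\zeta$ with
$$|\eta|\le\delta,\qquad|\zeta|\le J^{-12}.$$
They form a compact convex set of finite dimension.

At each site we place a perturbation $U[\tau,b]$ of the generating cell, rotated so that its first axis points along $\omega$. We now specify $\tau$ and $b$.

Consider one level, with base value $z_0$. For the second chain let $\eta_n,\zeta_n$ be the parameters of the disc centred at $z_n$. For the first chain put $\eta_n=\zeta_n=0$. At depth $n$, choose $\tau$ so that this level equals $z_n+\zeta_n$. Let $f_n$ be the corresponding function $f_a$ at this site, and put
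$$h_n(z)=\langle f_{n+1},R_0(z)f_n\rangle,\qquad h=G_{z_0}(\ell e_1)A^+A^- .$$
We require, for all levels at once,
$$b_1=\eta_1,\qquad h_n(z_0)=h\,e^{\eta_{n+1}-\eta_n}.\tag{16}$$
The asymptotics of $G$ give $h_n(z_0)=h\,e^{b_{n+1}}(1+O(1/\ell))$. The error is holomorphic in the parameters of Lemma 6 and uniform in them. So the contraction principle solves (16) successively in $n$. The solution has $|b_n|\le3\delta$ and depends continuously on the parameters.

Let $\mathcal V$ be the sum of the potentials at all sites, and put $V=W_{\mathsf p}+\mathcal V$.

We record the geometry. Distinct sites in stages $k$ and $k'$ are at distance at least $\max(\ell_k,\ell_{k'})$. For distinct sites $s',s$ of depths $n',n$, define
$$\operatorname{ex}=|x_{s'}|+|x_s-x_{s'}|-|x_s|\ge0 .$$
Call $s'\to s$ *forward* if both sites lie on one chain and $n>n'$. If $s'$ is in stage $k'$, then
$$\operatorname{ex}\ge\begin{cases}c\,k'^{-4}r_{k'}&\text{if the stages differ},\\ \ell_{k'}\big(1+(n'-n)_+\big)&\text{if the stages agree and the step is not forward}.\end{cases}\tag{17}$$
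The first bound follows from $\operatorname{ex}\ge|x_{s'}|(1-\cos\angle(x_s,x_{s'}))$. The second is clear within one chain. Different chains of one stage have lateral distance at least $ck^{-2}J^{3/4}$ and length $J\ell$. So $|x_s-x_{s'}|\ge\ell|n-n'|+\ell$ for their sites, which gives the second bound.

### 6.4 The function $E$

We use the standard multiple-scattering equations. They act on the direct sum of the spaces $L^2$ of fixed-size balls around the sites, with the maximum norm.

Let $T$ be the block-diagonal operator formed by the scattering operators $T_s$. Let $\Gamma$ have blocks $\mathbf 1_sR\mathbf 1_{s'}$ for $s\ne s'$, and $\mathbf 1_s(R-R_0)\mathbf 1_s$ on the diagonal. By (8),
$$\|\Gamma_{ss'}\|\le C\varpi(x_s-x_{s'})\mathbf 1_{s\ne s'}+C\varpi(x_s)\varpi(x_{s'})\le Ce^{-c\max(\ell_k,\ell_{k'})}.\tag{18}$$

Stage $k$ has $O(J_k^2)$ sites. For $z\in\overline\Omega$ outside the interiors of the discs, (6) gives $\|T_s\|\le CJ_k^{10}$. Hence $\|\Gamma T\|\le1/2$ there. Define
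$$y=(1+\Gamma T)^{-1}\psi,\qquad X(z)=\langle\psi,Ty\rangle,\qquad E=e+X .$$
By (7), $|X|\le1$ on $\partial\Omega$.

**Every zero of $E$ outside the discs is an eigenvalue of $-\Delta+V$.** To see this, put $\Psi=\psi-RTy$. On site $s$ we have $\Psi=y_s-R_0T_sy_s$, so $\mathcal V\Psi=Ty$ by (6). With $c$ from Lemma 7, it follows that
$$(-\Delta+V+g\otimes g-z)\Psi=g/c .$$
Thus $\Psi\ne0$, and $(-\Delta+V-z)\Psi=cE(z)\,g$.

Now fix a disc $D$ in stage $k$, with centre $z_{n_0}$ and parameters $\eta,\zeta$. In $D$ the operator $T$ has two rank-one pole terms, one on each of two chains. Their poles are $z_{n_0}$ and $z_{n_0}+\zeta$. Call their vectors $f^{(1)}$ and $f^{(2)}$.

Let $T^\circ$ be $T$ with these two terms removed. It is holomorphic on $D$ and obeys the same bounds as above. Put
$$y^\circ=(1+\Gamma T^\circ)^{-1}\psi,\qquad\alpha_j=\langle f^{(j)},y^\circ\rangle,\qquad\Sigma_{ij}=\langle f^{(i)},(1+\Gamma T^\circ)^{-1}\Gamma f^{(j)}\rangle .$$
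The rank-two resolvent formula and symmetry give
$$E=e+\langle\psi,T^\circ y^\circ\rangle+\alpha^T(\mathsf D+\Sigma)^{-1}\alpha,\qquad\mathsf D=\operatorname{diag}(z-z_{n_0},\,z-z_{n_0}-\zeta).\tag{19}$$
By (18), $\Sigma=O(e^{-c\ell})$. So $\det(\mathsf D+\Sigma)$ has exactly two zeros in $D$, both within $J^{-11}$ of the centre.

Let $q_D$ be the monic quadratic with these zeros. It depends continuously on the parameters, and $q_DE$ is holomorphic on $D$. Let $Q_k$ be the product of the $q_D$ over the discs of stage $k$. Then $\deg P_k\le\deg Q_k$.

### 6.5 The two amplitudes

**Lemma 8.** *On $D$, uniformly in all parameters,*
$$\alpha_1=\mathcal A(z)\big(1+O(1/J_1)\big),\qquad\alpha_2=i\,e^{\eta}\mathcal A(z)\big(1+O(1/J_1)\big),$$
*where*
$$\mathcal A(z)=-\kappa\,e^{i\vartheta}\,G_z\big((r_k+\ell_k)e_1\big)\,A^-\prod_{n=1}^{n_0-1}\frac{-h}{z-z_n}.$$

*Proof.* We show that the dominant wave travels along the chain, scattering at every site on the way.

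In stage $k$, for $n<n_0$, put
$$M_n=\frac{|h|\,e^{\ell\operatorname{Re}\kappa}}{|z-z_n|}.$$
For the other depths, and in all other stages, put $M_n=J^{16}$ with the $J$ of that stage. In every case $J^8\le M_n\le J^{16}$. Give a site of depth $n$ in stage $j$ the weight
$$w_s=m_s\,\varpi(r_je_1)\,e^{-n\ell_j\operatorname{Re}\kappa},\qquad m_s=M_1\cdots M_{n-1}.$$
Then $w_s\asymp m_s\varpi(x_s)$ and $\|\psi_s\|\le Cw_s/m_s$. By (18), for $s'$ in stage $k'$,
$$\|\Gamma_{ss'}T^\circ_{s'}\|\frac{w_{s'}}{w_s}\le C\|T^\circ_{s'}\|\frac{m_{s'}}{m_s}\Big(e^{-c\operatorname{ex}}\mathbf 1_{s\ne s'}+e^{-cr_{k'}}\Big).$$
We estimate these weighted entries using (17).

- The term $e^{-cr_{k'}}$, and any step between different stages, contributes at most $m_s^{-1}\exp(-J_{k'}^{3/2})$. This holds because $m_{s'}\le J_{k'}^{16J_{k'}}$.
- A step within a stage that is not forward contributes at most $CJ^{10+16(n'-n)_+}e^{-c\ell(1+(n'-n)_+)}\le J^{-5}$.
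- A forward step with $M_{n'}=J^{16}$, or with $n\ge n'+2$, contributes $O(J^{10-16})$.
- There remain the steps $n'\to n'+1\le n_0$ in stage $k$. On our two chains, call $R_0(f_{n'}\otimes f_{n'})/(z-z_{n'}-\zeta_{n'})$ a *main term*. All other parts of $T^\circ_{s'}$ are $O(J^3)$, by the separation of the base values. They contribute $O(J^{3-8})$.

Apart from the main terms, every weighted row sum is therefore $O(J_1^{-3})$. For a site of depth at least $2$ in stage $k$ it is $O(J_k^{-3})$.

Put $\mathcal N=\max_s\|y_s^\circ\|/w_s$. On either of our two chains put $a_n=\langle f_n,y^\circ\rangle$, and write $w_n$ for the weight at depth $n$. Then
$$a_1=\langle f_1,\psi\rangle+O(J_1^{-3}\mathcal Nw_1),$$
$$a_{n+1}=-\frac{h_n(z)}{z-z_n-\zeta_n}\,a_n+O\big(J_k^{-3}(1+\mathcal N)w_{n+1}\big)\qquad(n<n_0).$$
We have $|z-z_0|\le2J^{-9}$, $|\zeta_n|\le J^{-12}$ and $|z-z_n|\ge J^{-10}/2$. So (16) gives
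$$\frac{h_n(z)}{z-z_n-\zeta_n}=\frac{h\,e^{\eta_{n+1}-\eta_n}}{z-z_n}\big(1+O(J^{-2})\big).$$
The exponentials telescope, and $w_{n+1}/w_n=|h|/|z-z_n|$. Hence the product of these factors from depth $j$ to depth $n$ has modulus comparable to $w_n/w_j$. Solving the recursion gives, for $n\le n_0$,
$$a_n=\langle f_1,\psi\rangle\,e^{\eta_n-\eta_1}\prod_{j=1}^{n-1}\frac{-h}{z-z_j}+O\big(J_1^{-1}(1+\mathcal N)w_n\big).\tag{20}$$

The main term at depth $n+1$ has norm at most $C|a_n|w_{n+1}/w_n$. Thus $\mathcal N\le C+C\mathcal N/J_1$, and so $\mathcal N\le C$.

Finally, by (7), on the first chain
$$\langle f_1,\psi\rangle=-\kappa e^{i\vartheta}G_z\big((r_k+\ell_k)e_1\big)A^-\big(1+O(1/J_1)\big).$$
On the second chain there is an extra factor $e^{i\pi/2}e^{\eta_1}$. Insert this in (20) and use $|\mathcal A|\asymp w_{n_0}$. ∎

The explicit formula for $\mathcal A$ gives
$$|\mathcal A(z_{n_0})|\ge e^{-CJ^{7/4}},\qquad\sup_D|\mathcal A|\le CJ\,|\mathcal A(z_{n_0})|,\qquad\frac{\mathcal A(z_{n_0}+\zeta)}{\mathcal A(z_{n_0})}=1+O(1/J).\tag{21}$$

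### 6.6 The target function

For every value of the parameters define
$$F_0=(e-\mathsf p)+(\mathcal CX-\mathcal RX).$$
It is holomorphic in $\Omega$. By (7) and (14), $|F_0|\le e^{-J_1^{9/5}}$ on $\overline{\Omega_1}$.

Inductively, let $\Pi_k$ be the polynomial of degree less than $\deg P_k$ that interpolates $Q_kF_{k-1}$ at the zeros of $P_k$. Put
$$F_k=F_{k-1}-\Pi_k/Q_k .$$
Then $F_k$ vanishes at the zeros of $P_k$. For $k<S$ it is holomorphic near $\overline{\Omega_{k+1}}$. Hermite's formula reads
$$F_k(z)=\frac{P_k(z)}{Q_k(z)}\,\frac1{2\pi i}\oint_{\partial\Omega_k}\frac{Q_k(t)F_{k-1}(t)}{P_k(t)(t-z)}\,dt\qquad(z\in\Omega_k).$$

The zeros of $Q_k$ split into $2J_k$ sets that each satisfy (15) for $\mu_k$. The same holds for $P_k$ and $\nu_k$. Also $u_k=0$ on $\partial\Omega_k$. So (13) gives
$$|F_k(z)|\le\exp\big(-4\pi J_k^2u_k(z)+CJ_k^{5/3}\log J_k\big)\sup_{\Omega_k}|F_{k-1}| .$$
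This holds on the boundary of every stage-$k$ disc and, if $k<S$, on $\overline{\Omega_{k+1}}$.

On the latter set $u_k=k^{-4}$, while $J_{k+1}^{9/5}\le2J_k^{1.98}$. By induction, $\sup_{\Omega_k}|F_{k-1}|\le e^{-J_k^{9/5}}$ for all $k\le S$. Since $u_k\ge0$, we conclude that
$$|F_k|\le e^{-J_k^{9/5}/2}\quad\text{on the boundary of each stage-}k\text{ disc}.\tag{22}$$

### 6.7 Making $E$ equal to $F_S$

For each disc $D$, with the notation of §6.4, define
$$\mathfrak m_j=\frac1{2\pi i\,\mathcal A(z_{n_0})^2}\oint_{\partial D}(E-F_S)(z)\,(z-z_{n_0})^j\,dz,\qquad j=0,1 .$$
These numbers depend continuously on the parameters.

If $D$ is in stage $k$, then $F_S-F_k$ is holomorphic on $D$. By (21) and (22), $F_S$ contributes $O(J^{-13})$ to $\mathfrak m_j$, because $9/5>7/4$. Dropping $\Sigma$ from (19) also changes $\mathfrak m_j$ by $O(J^{-13})$, because $e^{-c\ell}$ is smaller than any power of $J$. The residue theorem and Lemma 8 now give
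$$\mathfrak m_0=1-e^{2\eta}+O(1/J_1),\qquad\mathfrak m_1=-\zeta\big(e^{2\eta}+O(1/J_1)\big)+O(J^{-13}).$$

Consider the continuous map of the parameters given by
$$\mathsf p\mapsto-\mathcal RX,\qquad\eta\mapsto\eta+\tfrac12\mathfrak m_0,\qquad\zeta\mapsto\zeta+\mathfrak m_1 .$$
The new $\mathsf p$ lies in $\mathcal P$. The new $\eta$ is $O(\delta^2+1/J_1)$, and the new $\zeta$ is $O(\delta+1/J_1)J^{-12}$. So for $\delta$ small and $J_1$ large, the map sends the parameter set into itself. By Brouwer's theorem it has a fixed point.

At the fixed point, $\mathfrak m_0=\mathfrak m_1=0$ for every disc. The principal part of $E-F_S$ in $D$ is a linear polynomial divided by $q_D$, so it vanishes. Thus $E+\sum_k\Pi_k/Q_k$ is holomorphic near $\overline\Omega$ and equals its own Cauchy integral.

Each $\Pi_k/Q_k$ vanishes at infinity and has its poles in $\Omega$, so its Cauchy integral is zero. Using $\mathsf p=-\mathcal RX$, we get
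$$E+\sum_k\Pi_k/Q_k=e+\mathcal CX=F_0 .$$
That is, $E=F_S$. **Hence every zero of $P_S$ is an eigenvalue of $-\Delta+V$.**

### 6.8 Counting

Let $S\to\infty$. The zeros of $P_S$ that come from $\nu^0$ are distinct negative numbers. By (12),
$$\sum_{\lambda\in(-\infty,0)}|\lambda|^\gamma\ge2J_S^2\Big(2I\sum_a\big(\operatorname{Re}(-\lambda_a)^\gamma\big)_++o(1)\Big).$$

The pieces of $V\in L_c^\infty$ have disjoint supports. The amplifier contributes $O(1)$ to $\int\Phi(V)$. The stages $k<S$ contribute $O(\sum_{k<S}J_k^2)=o(J_S^2)$.

Each cell in the last list occurs $2J_S$ times, and its perturbation changes $\int\Phi$ by $O(\delta)$. Since $\int\sigma^\gamma d\mathsf m=I$, Lemma 5 and (12) give
$$\int\Phi(V)\le2J_S^2\Big(2I\int\Phi(U)+C_\theta C_U+C\delta+o(1)\Big).$$

Apply (4). Let $S\to\infty$ and then $\delta\to0$. We obtain
$$\sum_a\big(\operatorname{Re}(-\lambda_a)^\gamma\big)_+\le L\int\Phi(U)+\frac{L\,C_\theta C_U}{2I}.$$
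The constants $C_\theta$ and $C_U$ do not depend on $N$, and $I\ge2N$. Letting $N\to\infty$ proves (11), and with it Theorem 3. ∎
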